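\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Odd}{\mathrm{ODD}}
\newcommand{\VIA}{\mathrm{VIA}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Via}{\mathsf{Via}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Col}{\mathsf{Col}}

\title{A Lower Bound on Dynamic Programming for Shortest Odd Paths}
\author{Claude}
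\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum weight odd path between two vertices of an undirected graph can be found in polynomial time by means of matching. We prove that pure dynamic programming, as modeled by $(\min,+)$ circuits, needs $2^{\Theta(n)}$ operations for this problem. To approximate it within a factor of $k$, $2^{\Omega(n/(k\log 2k))}$ operations are necessary and $2^{O(n/k)}n^{O(1)}$ are sufficient. The lower bound extends to minimum weight augmenting paths in general graphs.

The existence of an odd path can be decided by monotone Boolean circuits of polynomial size. Hence, for every constant $k$, monotone read-$k$ circuits are exponentially weaker than unrestricted monotone circuits.
\end{abstract}

\section{Introduction}
\label{sec.intro}

A dynamic programming algorithm for a minimization problem is called \emph{pure} if its recurrences use only the operations $\min$ and $+$, and their form does not depend on the input weights. The Bellman--Ford algorithm \cite{Bellman} and the Held--Karp algorithm \cite{HK} are of this kind. Unrolling the recurrences gives a \emph{$(\min,+)$ circuit}, also called a tropical circuit, whose size is the number of operations performed.

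Exponential lower bounds are known for circuits that solve a problem exactly \cite{JS82,Jukna15,JSe19}. Much less is understood about circuits that may err by a factor of $k$. For minimization, the general tool is the \emph{Boolean bound} of Jukna and Seiwert \cite{JSe20}: a circuit achieving any finite factor yields a monotone Boolean circuit for the decision version of the problem. This bound does not depend on $k$, and it gives nothing superpolynomial when the decision version has small monotone circuits.

Can a problem be hard to approximate even though its decision version has small monotone circuits? In Boolean terms, this asks whether the \emph{read-$k$ circuits} of \cite{JSe20,Jukna24}, defined in Section \ref{sec.consequences}, are weaker than general monotone circuits. Jukna \cite{Jukna24} showed that read-1 circuits can be exponentially larger than read-2 circuits, and asked whether superpolynomial gaps also occur from $k = 2$ onwards.

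We show that they do, for a classical problem: given non-negative edge weights on an undirected graph, find a minimum weight simple $s$--$t$ path having an odd number of edges. Edmonds' reduction to weighted matching solves this problem in polynomial time, see \cite{GP,LP}. If vertices may be repeated, it is solved by Bellman--Ford with one extra bit of state. Thus the entire difficulty lies in keeping the path simple.

Informally, the obstacle is the following. An odd walk may arrive at a vertex $z$, go around an odd cycle, and return to $z$; erasing the cycle destroys the parity. To exclude this, a circuit must in effect compare each position in the first half of the path with each position in the second half. There are $\Omega(n^2)$ such pairs. A circuit achieving factor $k$ can read only $O(kn)$ edges of the path in total, since it pays for an edge each time it reads it. Moreover, a gate of a circuit of size $S$ carries only $\log S$ bits about the path. We will show that each reading accounts for only $O(\log S \cdot \log 2k)$ pairs.

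\subsection{Contributions of this Paper}
\label{sec.contributions}

Let $s, t, m$ be distinct vertices of the complete graph $K_n$. Let $\Odd_n$ be the family of odd $s$--$t$ paths, and let $\VIA_n$ be the family of $s$--$t$ paths that pass through $m$. Minimizing over $\VIA_n$ amounts to finding two disjoint paths from $m$ to $\{s,t\}$, which is a minimum cost flow problem of value two \cite{Suurballe}. For a family $\F$, let $\Min_k(\F)$ be the least size of a $(\min,+)$ circuit that approximates the minimum weight of a member of $\F$ within factor $k$. Logarithms are to the base 2 unless indicated otherwise.

\begin{theorem}
\label{thm.main}
There are absolute constants $c, C > 0$ such that for every $n \geq 8$, every real $k \geq 1$ and $\F \in \{\Odd_n, \VIA_n\}$,
\[ 2^{cn/(k \log 2k)} \ \leq \ \Min_k(\F) \ \leq \ 2^{Cn/k} \, n^C . \]
\end{theorem}

The following consequences are established in Section \ref{sec.consequences}.

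\begin{enumerate}
\item Every constant factor requires size $2^{\Theta(n)}$. The best factor achievable with polynomial size lies between $\Omega(n/\log^2 n)$ and $O(n/\log n)$.
\item The lower bound carries over to even paths, and to augmenting paths w.r.t.\ a given matching in a general graph. In bipartite graphs, the latter problem has exact circuits of size $O(n^3)$.
\item The existence of an odd $s$--$t$ path has monotone circuits of polynomial size, but its read-$k$ circuits have size $2^{\Omega(n/(k \log 2k))}$. For constant $k$, an exponential gap already appears between read-$k$ and read-$O(k \log 2k)$ circuits.
\end{enumerate}

The two exponents in Theorem \ref{thm.main} differ by a factor of $\log 2k$. We also do not separate read-$k$ from read-$(k+1)$, which is the sharpest form of the question in \cite{Jukna24}.

\subsection{Earlier Bounds and Related Papers}
\label{sec.related}

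Jerrum and Snir \cite{JS82} proved exponential bounds for exact $(\min,+)$ circuits for several problems, including the assignment and traveling salesman problems; see \cite{Jukna15} for further results. Jukna and Seiwert \cite{JSe19} proved a bound of $2^{\Omega(\sqrt n)}$ for minimum spanning trees. Since connectivity has small monotone circuits, this goes beyond the Boolean bound at $k = 1$. For minimum weight perfect matching, hardness for every finite factor follows from the Boolean bound and the monotone lower bound of \cite{CGRSS}. We are not aware of an earlier superpolynomial bound, at a factor $k \geq 2$, for a minimization problem whose decision version has small monotone circuits.

Our proofs use several known ideas. The balanced cutting of a tree into pieces with one hole goes back to Brent \cite{Brent}. Borodin, Razborov and Smolensky \cite{BRS} bounded read-$k$ branching programs by cutting a computation into parts that see few variables, and counting the pairs that a computation compares underlies the tradeoff of \cite{BFMUW} for element distinctness. Planting a single element that is common to two sides is in the spirit of Razborov's bound for set disjointness \cite{Razborov}. The upper bound uses color-coding \cite{AYZ} and the description of path parities by blocks \cite{LP}. Apart from Menger's theorem and elementary facts about blocks, the paper is self-contained.

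\section{Cutting a Derivation into Pieces}
\label{sec.pieces}

This section involves neither graphs nor weights. Let $E$ be a finite set. We are given a finite set of \emph{gates}, each of which \emph{accepts} certain subsets of $E$. An additional symbol $*$ accepts every subset.

\begin{definition}[Derivation]
A \emph{derivation} is a finite rooted tree in which every non-leaf node has two children, every node is labeled with a gate, and every leaf \emph{carries} an element of $E$. It must satisfy the following for every $H \subseteq E$.
\begin{enumerate}
\item If a leaf carries an element of $H$, then its label accepts $H$.
\item If the labels of both children of a node accept $H$, then so does the label of the node.
\end{enumerate}
Different leaves may carry the same element.
\end{definition}

\begin{definition}[Piece, type and weight]
Let $u$ be a node and $v$ be a proper descendant of $u$. The \emph{piece} $(u,v)$ has as its leaves those in the subtree of $u$ but not in the subtree of $v$. Its \emph{type} is the ordered pair of labels of $u$ and $v$. The piece $(u,*)$ has all the leaves in the subtree of $u$, and its type is the label of $u$ paired with $*$. The \emph{weight} of a piece $\pi$, denoted $\wt(\pi)$, is its number of leaves.
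\end{definition}

\begin{definition}[Failure]
A piece of type $(g, g')$ \emph{fails} on $H$ if $g'$ accepts $H$ and $g$ does not.
\end{definition}

Observe that failure on $H$ depends only on the type. This will allow us to transfer information between pieces of different derivations.

\begin{lemma}
\label{lem.nofail}
If every leaf of a piece carries an element of $H$, then the piece does not fail on $H$.
\end{lemma}

\begin{proof}
Let the piece be $(u,v)$, and assume that the label of $v$ accepts $H$. The labels of the leaves of the piece accept $H$ by the first condition on derivations. Applying the second condition from the bottom up shows that the label of $u$ accepts $H$. The argument for $(u,*)$ is the same.
\end{proof}

\begin{lemma}
\label{lem.split}
Every piece $\rho$ of weight $w \geq 2$ can be split into at most four pieces, called its \emph{parts}, so that the following hold:
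\begin{description}
\item[Statement 1:] The leaf sets of the parts partition the leaf set of $\rho$, and each part has weight at most $2w/3$.
\item[Statement 2:] For every $H$, if $\rho$ fails on $H$ then so does one of its parts.
\end{description}
\end{lemma}

\begin{proof}
There are two cases.

\textbf{Case 1:} $\rho = (u,*)$. Starting at $u$, repeatedly move to a child having at least as many leaves as its sibling, and stop at the first node $v$ having at most $2w/3$ leaves. The parent of $v$ has more than $2w/3$ leaves, so $v$ has more than $w/3$. The parts $(u,v)$ and $(v,*)$ satisfy both statements.

\textbf{Case 2:} $\rho = (u,v)$. Let $u = u_0, u_1, \ldots, u_p = v$ be the tree path, and let $y_h$ be the sibling of $u_h$. The leaves of $\rho$ are those in the subtrees of $y_1, \ldots, y_p$. Let $h$ be the least index such that the subtrees of $y_1, \ldots, y_h$ together have more than $w/2$ leaves. Take the pieces
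\[ (u, u_{h-1}), \qquad (y_h, *), \qquad (u_h, v), \]
omitting the first if $h = 1$ and the last if $h = p$. The first and the last have weight at most $w/2$. If none of the three fails on $H$ and the label of $v$ accepts $H$, then the labels of $u_h$, $y_h$, $u_{h-1}$ and $u$ accept $H$ in turn, so $\rho$ does not fail. If the middle piece has weight at least 2, split it further as in Case 1. Otherwise its weight is $1 \leq 2w/3$.
\end{proof}

\begin{definition}[Hierarchy]
Start with the \emph{top piece} $(\mathrm{root}, *)$ and apply Lemma \ref{lem.split} recursively until the pieces have weight 1. The collection of all pieces encountered is a \emph{hierarchy} for the derivation.
\end{definition}

\begin{lemma}
\label{lem.sum}
Consider a hierarchy for a derivation having $W$ leaves, and let $0 < \theta \leq \ell$. Then
\[ \sum_{\rho \,:\, \wt(\rho) > \theta} \min \{ \wt(\rho), \ell \} \ \leq \ W \left( 4 + \log_{3/2} (\ell/\theta) \right) . \]
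\end{lemma}

\begin{proof}
Let each piece $\rho$ in the sum charge $\min\{1, \ell/\wt(\rho)\}$ to each of its leaves. The pieces containing a given leaf form a chain, along which the weights grow by a factor of at least $3/2$. At most $1 + \log_{3/2}(\ell/\theta)$ of them have weight in $(\theta, \ell]$, and each of these charges 1. Those of weight exceeding $\ell$ together charge at most $1 + 2/3 + (2/3)^2 + \cdots = 3$.
\end{proof}

\section{Basic Definitions}
\label{sec.definitions}

From now on, $V$ and $E$ denote the vertex and edge sets of $K_n$. A \emph{walk} may repeat vertices and a \emph{path} may not. We identify a path with its set of edges. Let $\F$ be a non-empty family of $s$--$t$ paths. For weights $x \in \mathbb{R}_{\geq 0}^E$, let $\opt(x)$ be the minimum weight of a member of $\F$.

\begin{definition}[Circuit and approximation factor]
A \emph{$(\min,+)$ circuit} $\Phi$ is a directed acyclic graph whose nodes are called gates. Each source holds a variable $x_e$ or a non-negative constant, and every other gate computes the minimum or the sum of its two predecessors. One gate is the output, and its value is denoted $\Phi(x)$. The \emph{size} is the number of gates, including sources. The circuit \emph{approximates $\F$ within factor $k$} if $\opt(x) \leq \Phi(x) \leq k \cdot \opt(x)$ for every $x \in \mathbb{R}_{\geq 0}^E$.
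\end{definition}

\begin{definition}[Parse trees, producing and accepting]
A \emph{parse tree} of gate $g$ is obtained by unfolding the circuit from $g$, retaining both predecessors at each occurrence of a sum and one predecessor at each occurrence of a minimum. The variables at its leaves form a multiset of edges, which is said to be \emph{produced} by $g$. Gate $g$ \emph{accepts} $H \subseteq E$ if it produces a multiset whose support is contained in $H$.
\end{definition}

By distributivity, the value of a gate is the minimum, over its parse trees, of the sum of the values at the leaves. The next lemma will be used for the upper bound, and the one following it for the lower bound.

\begin{lemma}
\label{lem.sufficient}
Let $\Phi$ be a circuit without constants whose output satisfies the following.
\begin{description}
\item[Soundness:] The support of every produced multiset contains a member of $\F$.
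\item[Completeness:] For every $P \in \F$, some produced multiset has support $P$ and all multiplicities at most $k$.
\end{description}
Then $\Phi$ approximates $\F$ within factor $k$.
\end{lemma}

\begin{proof}
Since weights are non-negative, soundness gives $\Phi(x) \geq \opt(x)$. Completeness, applied to an optimal path, gives $\Phi(x) \leq k \cdot \opt(x)$.
\end{proof}

\begin{lemma}
\label{lem.necessary}
Let $\Phi$ approximate $\F$ within factor $k$, and let $P \in \F$. Then there is a derivation, labeled with gates of $\Phi$, for which the following hold:
\begin{description}
\item[Statement 1:] Every set accepted by the label of the root contains a member of $\F$.
\item[Statement 2:] There are at most $k|P|$ leaves, and the set of edges they carry is exactly $P$.
\end{description}
\end{lemma}

\begin{proof}
We first show that every set $H$ accepted by the output contains a member of $\F$. Give weight $0$ to the edges of $H$ and weight $\lambda$ to all others. Then $\Phi(x)$ is at most the sum of the constants in one fixed parse tree, independently of $\lambda$. If $H$ contained no member of $\F$, we would have $\Phi(x) \geq \opt(x) \geq \lambda$ for every $\lambda$, which is impossible.

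Next give weight 1 to the edges of $P$ and weight $k|P| + 1$ to all others. Then $\Phi(x) \leq k|P|$. Since constants are non-negative, the output has a parse tree with at most $k|P|$ variable leaves, all of them edges of $P$. By the previous paragraph, these edges contain an $s$--$t$ path, and so they are all of $P$.

In this parse tree, keep the variable leaves and those sums that have variable leaves below both children. Join each kept node to its nearest kept ancestor. A discarded node that lies above a variable leaf is either a minimum, or a sum whose other subtree contains only constants. The gate at the top of such a subtree accepts every set, so acceptance propagates upward through these discarded nodes. Hence the kept nodes form a derivation, and every set accepted by the label of its root is accepted by the output. Both statements follow.
\end{proof}

\section{The Circuit}
\label{sec.circuit}

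In this section we prove the upper bound of Theorem \ref{thm.main}. The circuit joins two paths at a midpoint $w$. It does not check that they are disjoint. It only checks that $w$ lies on some path between their outer endpoints, and the next lemma shows that this suffices.

\begin{lemma}
\label{lem.parity}
Let $u, w, v$ be distinct vertices of a graph $H$. Assume that $H$ contains a $u$--$w$ path $P_1$, a $w$--$v$ path $P_2$, and a $u$--$v$ path $Q$ through $w$. Then $H$ contains a $u$--$v$ path whose length has the parity of $|P_1| + |P_2|$.
\end{lemma}

\begin{proof}
Let $K$ be the union of the blocks of $H$ that contain an edge of $Q$. Since $K$ is a connected union of blocks, every path with both ends in $K$ lies in $K$. In particular, $P_1$ and $P_2$ lie in $K$. If $K$ is bipartite, then all $u$--$v$ walks in $K$ have the same parity, and $Q$ is the required path.

Otherwise some block $B$ of $K$ contains an odd cycle. The path $Q$ meets $B$ in a subpath with distinct ends, say $y$ and $y'$. Since $B$ is 2-connected, Menger's theorem gives two disjoint paths in $B$, possibly trivial, from $y$ and $y'$ to the cycle, each meeting the cycle only in its last vertex. The two arcs of the cycle complete them to $y$--$y'$ paths of both parities. Substituting these in $Q$ gives $u$--$v$ paths of both parities.
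\end{proof}

Fix an integer $r \geq 1$ and identify $V$ with $\{1, \ldots, n\}$. In the recurrences below, an empty minimum stands for $\infty$; such gates are eliminated in the obvious way.

\subsection{Colorings and Walks}

A random map $V \to \{0, \ldots, r\}$ is injective on a given set of at most $r+1$ vertices with probability at least $(r+1)!/(r+1)^{r+1} \geq e^{-(r+1)}$. There are at most $2^n$ such sets. By the union bound, there is a family $\mathcal{X}$ of $\lceil n e^{r+1} \rceil$ maps such that each of these sets is colored injectively by one of them.

Let $\mathcal{U}$ consist of the sets $\chi^{-1}(J)$, for $\chi \in \mathcal{X}$ and $J \subseteq \{0, \ldots, r\}$. For disjoint $X, Y \subseteq V$ with $|X| + |Y| \leq r$, some $U \in \mathcal{U}$ contains $X$ and is disjoint from $Y$.

For $w \neq u$ and $Z \subseteq V$, let $\Walk(w,u;Z)$ be a gate that produces exactly the $w$--$u$ walks having at most $n-1$ edges and no vertex in $Z$. The Bellman--Ford recurrence builds it from $O(n^3)$ gates.

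\subsection{Certifying that a Vertex Lies on a Path}

For distinct $u, w, v$ and an interval $I \subseteq V$, possibly empty, define
\[ \Test(u,w,v;I) = \min_{U \in \mathcal{U}} \Big\{ \Walk\big(w,u; (I \setminus U) \setminus \{w\}\big) + \Walk\big(w,v; (I \cap U) \setminus \{w\}\big) \Big\} . \]
For $1 \leq q \leq n$, define
\[ \Via(u,w,v;q) = \min \ \sum_{h=1}^{q} \Test(u,w,v;I_h) , \]
where the minimum is over all divisions of $V$ into $q$ consecutive intervals $I_1, \ldots, I_q$, some of which may be empty. A recurrence on the number of intervals used and the length of the prefix of $V$ they cover computes this with $O(n^3)$ further gates.

\begin{lemma}
\label{lem.via}
The following hold for the gate $\Via(u,w,v;q)$:
\begin{description}
\item[Statement 1:] The support of every produced multiset contains a $u$--$v$ path through $w$.
\item[Statement 2:] If $P$ is a $u$--$v$ path through $w$ with $|P| \leq qr$, then the multiset consisting of $q$ copies of $P$ is produced.
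\end{description}
\end{lemma}

\begin{proof}
Let $H$ be the support of a produced multiset, and let $z \neq w$. Consider the interval containing $z$ and the set $U$ chosen for it. If $z \notin U$ then the walk from $w$ to $u$ avoids $z$, and if $z \in U$ then the walk from $w$ to $v$ avoids $z$. Thus no single vertex other than $w$ meets all paths in $H$ from $w$ to $\{u,v\}$. By Menger's theorem, $H$ contains a $w$--$u$ path and a $w$--$v$ path that share only $w$. This proves Statement 1.

For Statement 2, the path $P$ has at most $qr$ vertices other than $w$. Choose the intervals so that each contains at most $r$ of them. For an interval $I$, let $X$ and $Y$ be the vertices of $P$ in $I$ that lie strictly before and strictly after $w$, respectively. Choose $U \in \mathcal{U}$ containing $X$ and disjoint from $Y$. The two subpaths of $P$ starting at $w$ are then valid choices for the two walks, so $\Test(u,w,v;I)$ produces $P$.
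\end{proof}

\subsection{The Recursion}

We now define gates $\Path(u,v;p)$, for $u \neq v$ and $1 \leq p \leq n-1$.

For $p \leq r$, we use color-coding. For $\chi \in \mathcal{X}$ and a set $J$ containing the two distinct colors $\chi(u)$ and $\chi(v)$, let $\Col_\chi(u,v;J) = x_{uv}$ if $|J| = 2$, and otherwise let
\[ \Col_\chi(u,v;J) = \min_{y \neq u,v} \big\{ \Col_\chi(u,y; J \setminus \{\chi(v)\}) + x_{yv} \big\} . \]
For all other arguments the value is $\infty$. This gate produces exactly the $u$--$v$ paths whose vertices are mapped bijectively to $J$. Let $\Path(u,v;p)$ be the minimum of these gates over all $\chi$ and all $J$ of size $p+1$. It produces exactly the $u$--$v$ paths having $p$ edges.

For $p > r$, let
\[ \Path(u,v;p) = \min_{w \neq u,v} \Big\{ \Path(u,w;\lfloor p/2 \rfloor) + \Path(w,v;\lceil p/2 \rceil) + \Via(u,w,v;\lceil p/r \rceil) \Big\} . \]

\begin{lemma}
\label{lem.path}
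Let $d \geq 0$ be an integer with $p \leq 2^d r$. The following hold for the gate $\Path(u,v;p)$:
\begin{description}
\item[Statement 1:] The support of every produced multiset contains a $u$--$v$ path whose length has the parity of $p$.
\item[Statement 2:] For every $u$--$v$ path $P$ having $p$ edges, some produced multiset has support $P$ and all multiplicities at most $2^{d+1} - 1$.
\end{description}
\end{lemma}

\begin{proof}
The proof is by induction on $p$. Both statements are clear for $p \leq r$. Let $p > r$, so that $d \geq 1$. Statement 1 follows from the induction hypothesis, Statement 1 of Lemma \ref{lem.via}, and Lemma \ref{lem.parity}.

For Statement 2, let $w$ be the vertex reached after $\lfloor p/2 \rfloor$ edges of $P$. The two halves of $P$ are edge-disjoint, and each has at most $2^{d-1} r$ edges. By the induction hypothesis, the first two terms contribute multiplicity at most $2^d - 1$. By Lemma \ref{lem.via}, the third contributes $\lceil p/r \rceil \leq 2^d$.
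\end{proof}

\begin{theorem}
\label{thm.upper}
For $\F \in \{\Odd_n, \VIA_n\}$ and $k \geq 1$, there is a circuit without constants, of size $2^{O(n/k)} n^{O(1)}$, that satisfies both conditions of Lemma \ref{lem.sufficient}.
\end{theorem}

\begin{proof}
We may assume that $k \leq n$. The total number of gates defined above is $(2e)^r n^{O(1)}$.

For $\Odd_n$, let $d$ be the largest integer with $2^{d+1} - 1 \leq k$, and let $r = \lceil n/2^d \rceil \leq 4n/k + 1$. Take as output the minimum of $\Path(s,t;p)$ over all odd $p$, and apply Lemma \ref{lem.path}.

For $\VIA_n$, let $q = \lfloor k \rfloor$ and $r = \lceil n/q \rceil$. Take as output $\Via(s,m,t;q)$, and apply Lemma \ref{lem.via}.
\end{proof}

\section{Slots, Layouts and Pinning}
\label{sec.slots}

We will prove the lower bound for both families at once.

\begin{definition}[Admissible family]
A family $\F$ of $s$--$t$ paths is \emph{admissible} if it contains every odd $s$--$t$ path through $m$, and each of its members is odd or passes through $m$.
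\end{definition}

Throughout this section and the next, $\F$ is admissible, $n \geq 8$, and $\Phi$ is a circuit of size $S$ that approximates $\F$ within factor $k$.

\subsection{The Paths and the Graphs without a Solution}

\begin{definition}[Slots and the pool]
Let $\ell = \lfloor (n-2)/6 \rfloor$. Fix distinct vertices $u_0, \ldots, u_\ell$ and $v_0, \ldots, v_\ell$, with $u_0 = s$, $u_\ell = m$ and $v_\ell = t$. Call $u_\ell v_0$ the \emph{middle edge}.

There are $2\ell$ \emph{slots}, each having two \emph{ends}. For $1 \leq h \leq \ell$, the \emph{left slot} $h$ has ends $u_{h-1}, u_h$, and the \emph{right slot} $\ell + h$ has ends $v_{h-1}, v_h$. Fix $4\ell$ further vertices, called the \emph{pool}. For a slot $h$ and a pool vertex $z$, let $e(h,z)$ be the set of two edges joining $z$ to the ends of $h$.
\end{definition}

\begin{notation}[The path $P(a)$]
For a sequence $a = (a_1, \ldots, a_{2\ell})$ of distinct pool vertices, let $P(a)$ consist of the middle edge and the sets $e(h, a_h)$ for all slots $h$.
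\end{notation}

This is an $s$--$t$ path through $m$ having $4\ell + 1$ edges, so it belongs to $\F$. For each $a$, fix a derivation $D(a)$ for $P(a)$ as in Lemma \ref{lem.necessary}, and fix a hierarchy for it. Henceforth, a \emph{piece of $D(a)$} means a piece of this hierarchy. The derivation has at most $k(4\ell+1) \leq 5k\ell$ leaves. Since they carry every edge of $P(a)$, we also have
\begin{equation}
\label{eq.S}
S \geq 4\ell + 1 .
\end{equation}

\begin{definition}[Reading a slot]
A piece of $D(a)$ \emph{reads} slot $h$ if one of its leaves carries an edge of $e(h,a_h)$.
\end{definition}

The top piece reads every slot, and a piece of weight $w$ reads at most $w$ slots.

\begin{definition}[Layout]
A \emph{layout} is a pair $(a,b)$ of sequences of length $2\ell$ which together list every pool vertex exactly once. Its \emph{classes} are the unordered pairs $C_h = \{a_h, b_h\}$, and we write $\mathcal{C}(a,b) = (C_1, \ldots, C_{2\ell})$.
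\end{definition}

Thus each slot has a vertex used by $P(a)$ and a spare vertex. Note that $D(a)$ does not depend on the spare vertices.

\begin{notation}[The graph $H(a,b,i,j)$]
Let $(a,b)$ be a layout, $i$ a left slot and $j$ a right slot. The graph $H(a,b,i,j)$ consists of:
\begin{enumerate}
\item the middle edge;
\item $e(h,a_h)$ and $e(h,b_h)$, for every slot $h \neq i,j$;
\item $e(i,b_i)$ and $e(j,b_i)$.
\end{enumerate}
\end{notation}

In this graph, slots $i$ and $j$ must share the single vertex $b_i$.

\begin{lemma}
\label{lem.negative}
The graph $H(a,b,i,j)$ contains no member of $\F$.
\end{lemma}

\begin{proof}
Let $K$ consist of $u_i, \ldots, u_\ell$, of $v_0, \ldots, v_{j-\ell-1}$, and of the classes $C_h$ for $i < h < j$. This set contains $m$ and both ends of the middle edge, and it contains neither $s$ nor $t$. The only vertex outside $K$ having a neighbor in $K$ is $b_i$. An $s$--$t$ walk that enters $K$ must therefore visit $b_i$ twice.

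Hence every $s$--$t$ path avoids $m$ and the middle edge. All other edges have exactly one end in the pool, and $s$ and $t$ are not in the pool. So every $s$--$t$ path is also even, and by admissibility it is not in $\F$.
\end{proof}

\subsection{Pinned Slots}

\begin{definition}[Pinned slot]
Let $\mathcal{C} = (C_1, \ldots, C_{2\ell})$ be the classes of a layout, $\tau$ a type and $j$ a slot. Define
\[ A(\mathcal{C}, \tau, j) = \{ a' \in C_1 \times \cdots \times C_{2\ell} \ | \ D(a') \mbox{ has a piece of type $\tau$ that does not read $j$} \} . \]
Slot $i$ is \emph{pinned} by $(\mathcal{C}, \tau, j)$ if all sequences in $A(\mathcal{C}, \tau, j)$ have the same $i$-th entry.
\end{definition}

The next lemma is the heart of the proof. It shows that a piece which misses one of the two special slots can fail only if its type pins the other.

\begin{lemma}
\label{lem.pinned}
Let $(a,b)$ be a layout, $i$ a left slot and $j$ a right slot. Let $b^*$ be obtained from $b$ by exchanging its $i$-th and $j$-th entries. Let $\pi$ be a piece of $D(a)$, of type $\tau$, that fails on $H = H(a,b,i,j)$. The following hold:
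\begin{description}
\item[Statement 1:] If $\pi$ does not read $j$, then $i$ is pinned by $(\mathcal{C}(a,b), \tau, j)$.
\item[Statement 2:] If $\pi$ does not read $i$, then $j$ is pinned by $(\mathcal{C}(a,b^*), \tau, i)$.
\end{description}
\end{lemma}

\begin{proof}
For Statement 1, the piece $\pi$ shows that $a \in A(\mathcal{C}(a,b), \tau, j)$. Suppose $i$ is not pinned. Then this set also contains a sequence $a'$ with $a'_i = b_i$. Let $\pi'$ be a piece of $D(a')$, of type $\tau$, that does not read $j$. Each leaf of $\pi'$ carries the middle edge, an edge of $e(i,b_i)$, or an edge of $e(h,a'_h)$ with $h \neq i,j$. All these edges lie in $H$. By Lemma \ref{lem.nofail}, $\pi'$ does not fail on $H$. But $\pi$ and $\pi'$ have the same type, a contradiction.

For Statement 2, we have $a \in A(\mathcal{C}(a,b^*), \tau, i)$. If $j$ is not pinned, this set contains a sequence $a'$ with $a'_j = b^*_j = b_i$. The layouts $(a,b)$ and $(a,b^*)$ have the same classes at all slots other than $i$ and $j$. Hence a piece of $D(a')$ of type $\tau$ that does not read $i$ carries only the middle edge, edges of $e(j,b_i)$, and edges of $e(h,a_h) \cup e(h,b_h)$ with $h \neq i,j$. These again lie in $H$, and we get the same contradiction.
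\end{proof}

\begin{definition}[Good layout]
Let $R = 5 \log S$. A layout $(a,b)$ with classes $\mathcal{C}$ is \emph{good} if, for every type $\tau$ and slot $j$ such that $a \in A(\mathcal{C}, \tau, j)$, at most $R$ slots are pinned by $(\mathcal{C}, \tau, j)$.
\end{definition}

\begin{lemma}
\label{lem.good}
A uniformly random layout is good with probability at least $9/10$.
\end{lemma}

\begin{proof}
Condition on the classes $\mathcal{C}$. Then $a$ is uniform in $C_1 \times \cdots \times C_{2\ell}$, and the sets $A(\mathcal{C}, \tau, j)$ are fixed. If $(\mathcal{C}, \tau, j)$ pins more than $R$ slots, then $a$ lies in $A(\mathcal{C}, \tau, j)$ with probability at most $2^{-R} = S^{-5}$. There are at most $S(S+1) \leq 2S^2$ types and $2\ell$ slots. Hence the layout is not good with probability at most $4\ell/S^3$. By (\ref{eq.S}), this is less than $1/S^2 \leq 1/25$.
\end{proof}

\section{Proof of the Lower Bound}
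\label{sec.proof}

\begin{theorem}
\label{thm.lower}
If a circuit of size $S$ approximates an admissible family within factor $k$, then
\[ \log S \ \geq \ \frac{\ell}{3000 \, k \log 2k}, \qquad \mbox{where } \ell = \lfloor (n-2)/6 \rfloor . \]
\end{theorem}

\begin{proof}
Choose a layout $(a,b)$, a left slot $i$ and a right slot $j$, uniformly and independently. Define $b^*$ as in Lemma \ref{lem.pinned}. The map $(a,b,i,j) \mapsto (a,b^*,i,j)$ is an involution of the sample space, so these two quadruples have the same distribution.

Let $\theta = \ell/(5k)$, and consider the following four events.
\begin{description}
\item[$E_0$:] At least one of the layouts $(a,b)$ and $(a,b^*)$ is not good.
\item[$E_1$:] Some piece of $D(a)$ of weight at most $\theta$ reads both $i$ and $j$.
\item[$E_2$:] The layout $(a,b)$ is good, and $D(a)$ has a piece $\rho$ of weight exceeding $\theta$, with a part $\pi$ of type $\tau$, such that $\rho$ reads $j$, $\pi$ does not read $j$, and $i$ is pinned by $(\mathcal{C}(a,b), \tau, j)$.
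\item[$E_3$:] The layout $(a,b^*)$ is good, and $D(a)$ has a piece $\rho$ of weight exceeding $\theta$, with a part $\pi$ of type $\tau$, such that $\rho$ reads $i$, $\pi$ does not read $i$, and $j$ is pinned by $(\mathcal{C}(a,b^*), \tau, i)$.
\end{description}

\begin{claim}
\label{claim.cover}
At least one of the four events always occurs.
\end{claim}

\begin{proof}
Let $H = H(a,b,i,j)$. By Lemma \ref{lem.negative} and Statement 1 of Lemma \ref{lem.necessary}, the top piece of $D(a)$ fails on $H$. By Lemma \ref{lem.split}, there is a chain of pieces failing on $H$, each a part of the preceding one, from the top piece down to a piece of weight 1. The first piece of the chain reads both $i$ and $j$, and the last does not.

Let $\pi$ be the first piece that does not read both, and let $\rho$ be the piece preceding it. If $\wt(\rho) \leq \theta$, then $E_1$ occurs. Assume next that $\wt(\rho) > \theta$ and that $E_0$ does not occur. If $\pi$ does not read $j$, Statement 1 of Lemma \ref{lem.pinned} gives $E_2$. Otherwise $\pi$ does not read $i$, and Statement 2 gives $E_3$.
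\end{proof}

\begin{claim}
\label{claim.small}
$\Pr[E_1] \leq 1/4$.
\end{claim}

\begin{proof}
Fix $a$. It suffices to consider the maximal pieces of weight at most $\theta$. Their leaf sets are disjoint, so their weights add up to at most $5k\ell$. A piece of weight $w \leq \theta$ reads at most $w$ slots, and hence it reads both members of at most $w^2/4 \leq \theta w/4$ pairs $(i,j)$. The total over these pieces is at most $\theta \cdot 5k\ell/4 = \ell^2/4$, out of $\ell^2$ pairs.
\end{proof}

\begin{claim}
\label{claim.large}
Each of $E_2$ and $E_3$ has probability at most $160 \, R \, k \log (2k) / \ell$.
\end{claim}

\begin{proof}
Fix a good layout $(a,b)$ and count the pairs $(i,j)$ for which $E_2$ occurs. A piece $\rho$ has at most four parts $\pi$, and it reads at most $\min\{\wt(\rho), \ell\}$ right slots $j$. If $\pi$ has type $\tau$ and does not read $j$, then $a \in A(\mathcal{C}(a,b), \tau, j)$. Since the layout is good, there are then at most $R$ choices for $i$. By Lemma \ref{lem.sum}, the number of pairs is at most
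\[ 4R \sum_{\rho \,:\, \wt(\rho) > \theta} \min\{\wt(\rho), \ell\} \ \leq \ 4R \cdot 5k\ell \cdot \left( 4 + \log_{3/2} 5k \right) \ \leq \ 160 \, R \, k \ell \log 2k . \]
The last step uses $4 + \log_{3/2} 5k \leq 8 + 2 \log k \leq 8 \log 2k$. Dividing by $\ell^2$ gives the bound for $E_2$.

For $E_3$, condition on the layout $(a,b^*)$ instead. The pair $(i,j)$ is still uniform, and the same count applies with left and right interchanged.
\end{proof}

By Lemma \ref{lem.good}, $\Pr[E_0] \leq 1/5$. The three claims now give
\[ 1 \ \leq \ \frac{1}{5} + \frac{1}{4} + \frac{320 \, R \, k \log 2k}{\ell} . \]
Therefore $R \geq \ell/(600 \, k \log 2k)$. Since $R = 5 \log S$, the theorem follows.
\end{proof}

Both $\Odd_n$ and $\VIA_n$ are admissible, and $\ell \geq n/13$ for $n \geq 8$. Hence Theorems \ref{thm.upper} and \ref{thm.lower} together prove Theorem \ref{thm.main}.

\begin{remark}
All the paths $P(a)$ and graphs $H(a,b,i,j)$ lie in one fixed bipartite graph together with the middle edge. Thus the lower bound already holds in a graph that can be made bipartite by deleting a single edge.
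\end{remark}

\section{Augmenting Paths and Read-$k$ Circuits}
\label{sec.consequences}

\begin{corollary}
For $\Odd_n$ and $\VIA_n$, circuits of polynomial size can achieve factor $O(n/\log n)$, and cannot achieve factor $o(n/\log^2 n)$.
\end{corollary}

\begin{proof}
The upper bound of Theorem \ref{thm.main} is polynomial for $k = n/\log n$. The exponent in the lower bound is $\omega(\log n)$ for $k = o(n/\log^2 n)$.
\end{proof}

Given a matching $M$, an \emph{augmenting path} joins two unmatched vertices and alternates between edges outside $M$ and edges in $M$. We take its weight to be the total weight of its edges outside $M$.

\begin{corollary}
\label{cor.augmenting}
Each of the following requires size at least $2^{cn/(k \log 2k)} - O(n^2)$ for approximation within factor $k$:
\begin{enumerate}
\item a minimum weight even path between two given vertices of $K_{n+1}$;
\item a minimum weight augmenting path in $K_{2n-2}$, w.r.t.\ a fixed matching that misses exactly two vertices.
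\end{enumerate}
\end{corollary}

\begin{proof}
In both cases we obtain a circuit for $\Odd_n$ by substituting for the variables. Let $\sigma = \sum_{e \in E} x_e$. It is computed by $O(n^2)$ gates, and $\sigma \geq \opt(x)$. Hence adding edges of weight $\sigma$ to an instance with optimum $\opt(x)$ does not change its optimum.

For the first problem, add a vertex $t'$. Give the edge $tt'$ weight 0, and give all other edges at $t'$ weight $\sigma$. The even $s$--$t'$ paths that end with $tt'$ correspond to the odd $s$--$t$ paths of $K_n$.

For the second, we use Edmonds' construction \cite{GP}. Add a copy $v'$ of each vertex $v \neq s,t$, and let $M$ consist of the edges $vv'$. Give weight $x_{uv}$ to the edge $uv$, and also to $u'v'$ when both copies exist. Give weight $\sigma$ to the remaining edges outside $M$. An augmenting path that avoids the latter edges has the form $s, y_1, y_1', y_2', y_2, \ldots, y_{2p}', y_{2p}, t$, with $p \geq 0$. These paths correspond, with equal weights, to the odd paths $s, y_1, \ldots, y_{2p}, t$ of $K_n$.
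\end{proof}

In a bipartite graph, one can orient the matched edges in one direction across the bipartition and the unmatched edges in the other. Augmenting paths then become directed paths, and Bellman--Ford solves the problem exactly with $O(n^3)$ gates. Corollary \ref{cor.augmenting} therefore separates the bipartite and the general case exponentially.

\begin{definition}[Read-$k$ circuit \cite{JSe20,Jukna24}]
Parse trees of a monotone Boolean circuit are defined as before, with $\vee$ in place of $\min$ and $\wedge$ in place of $+$. A monotone circuit computing $f$ is a \emph{read-$k$ circuit} if every minterm of $f$ is the support of a produced multiset with all multiplicities at most $k$. Let $B_k(f)$ be the least size of such a circuit, and let $B(f)$ be the least size of any monotone circuit for $f$.
\end{definition}

\begin{corollary}
\label{cor.readk}
Let $f_n$ be the Boolean function that accepts a subgraph of $K_n$ if and only if it contains an odd $s$--$t$ path. With suitable absolute constants $c, C > 0$, the following hold for $n \geq 8$:
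\begin{description}
\item[Statement 1:] $B(f_n) = n^{O(1)}$.
\item[Statement 2:] For every integer $k \geq 1$, \ $2^{cn/(k \log 2k)} \leq B_k(f_n) \leq 2^{Cn/k} n^C$.
\item[Statement 3:] For all positive integers $k$ and $k' \leq n/\log n$,
\[ \log B_k(f_n) \ \geq \ \frac{c}{2C} \cdot \frac{k'}{k \log 2k} \cdot \log B_{k'}(f_n) . \]
\end{description}
\end{corollary}

\begin{proof}
The minterms of $f_n$ are the members of $\Odd_n$. Interchanging $(\vee,\wedge)$ with $(\min,+)$ identifies the read-$k$ circuits for $f_n$ with the circuits that satisfy the two conditions of Lemma \ref{lem.sufficient}. Hence Statement 2 follows from Theorems \ref{thm.upper} and \ref{thm.lower}. Taking $k = n$ gives Statement 1. Finally, for $k' \leq n/\log n$ we have $\log B_{k'}(f_n) \leq 2Cn/k'$, which gives Statement 3.
\end{proof}

In particular, for constant $k$ and $k' = \lceil (4C/c) \, k \log 2k \rceil$, the ratio $B_k(f_n)/B_{k'}(f_n)$ is $2^{\Omega(n)}$.

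\section{Discussion}
\label{sec.discussion}

The factor $\log 2k$ enters only through Lemma \ref{lem.sum}, where every scale of weights between $\ell/(5k)$ and $\ell$ contributes equally. We do not know whether the true exponent is $\Theta(n/k)$.

For augmenting paths we have proved only the lower bound. The circuit of Section \ref{sec.circuit} rests on Lemma \ref{lem.parity}, which allows the parity and the disjointness conditions to be certified by separate walks. We know of no analogous statement for alternating paths in the presence of nested blossoms. We leave open whether circuits of polynomial size can approximate minimum weight augmenting paths in general graphs within any polynomial factor.

\end{document}
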